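# Non-ergodic eigenstates inside the paramagnetic band of quantum spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forward-scattering estimates suggest that eigenstates of the quantum $p$-spin model are confined to clusters in configuration space. We prove this for large fixed $p$, at any nonzero energy density $\epsilon$ inside the classical spectrum. The proof covers transverse fields beyond $\Gamma=|\epsilon|$, where the clusters share their energy with exponentially many paramagnetic states. For $\epsilon^2\ge\frac12\ln2$ we determine the large-$p$ mobility edge exactly. It is the curve on which the classical and paramagnetic entropies are equal, and it differs from the forward-scattering curve. Past this edge we find a regime in which localized and extended eigenstates coexist, and a typical classical configuration stays in its cluster for all time.

---

The low-energy configurations of a mean-field spin glass form clusters separated by extensive barriers. In an isolated quantum system, the barriers alone do not prevent thermalization, because tunneling amplitudes and level spacings are both exponentially small. Baldwin, Laumann, Pal and Scardicchio [1] compared the two within the forward-scattering approximation (FSA). They argued that the quantum $p$-spin model has a phase whose eigenstates each occupy one cluster.

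Later work concentrated on the $p=\infty$ case, the quantum random energy model (QREM) [2–5]. Faoro, Feigel'man and Ioffe questioned the FSA boundary [3], and Smelyanskiy *et al.* predicted that localized states survive at large fields [4]. These arguments are heuristic. Rigorous results cover the extremal eigenstates of the QREM [6] and eigenfunction bounds outside its paramagnetic band [7]. For the $p$-spin model they cover the free energy as $p\to\infty$ [8] and classical clustering [9, 10]. The closest localization theorem is that of Yin, Nandkishore and Lucas [11], for weakly perturbed error-correcting codes. It needs a perturbation so weak that tunneling is negligible compared with $2^{-N}$.

Here we prove localization in the $p$-spin model itself. The field need not be small, and at low energies we follow the localized phase up to its boundary.

The Hamiltonian is
$$H=U-\Gamma X,\qquad U=-\sum_{i_1<\dots<i_p}J_{i_1\dots i_p}\hat\sigma^z_{i_1}\cdots\hat\sigma^z_{i_p},\qquad X=\sum_{i=1}^N\hat\sigma_i^x, \tag{1}$$
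with independent centered Gaussian couplings of variance $p!/(2N^{p-1})$. By symmetry we take $\Gamma>0$ and $-\sqrt{\ln2}<\epsilon<0$. The two terms of $H$ have entropy densities
$$s_C=\ln2-\epsilon^2,\qquad s_Q=h\!\left(\frac{1-|\epsilon|/\Gamma}{2}\right), \tag{2}$$
where $h(x)=-x\ln x-(1-x)\ln(1-x)$. We set $s_Q=0$ outside the paramagnetic band, that is, for $\Gamma\le|\epsilon|$. Localization is controlled by
$$g=\ln2-s_Q-\max(s_C,s_Q). \tag{3}$$

Let $d$ be the Hamming distance and $\bar d=\min(d,N-d)$. Put $d_p=d$ for odd $p$. For even $p$, where $H$ commutes with the global spin flip, put $d_p=\bar d$. Fix an arbitrarily small $x_0>0$. When $g>0$, we call a unit vector $\Phi$ *localized* if some configuration $\tau$ satisfies
$$\sum_{\sigma:\,d_p(\sigma,\tau)>xN}|\Phi(\sigma)|^2\le e^{-gxN/20}\qquad\text{for all }x\ge x_0. \tag{4}$$
Inside the band, we call $\Phi$ *extended* if it has exponentially small weight on every Hamming ball of radius $(x_Q-x_0)N$. Here $x_Q=\frac12\big(1-\sqrt{1-\epsilon^2/\Gamma^2}\big)$, which does not depend on $p$.

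**Theorem.** *Fix $\epsilon$, $\Gamma$ and $x_0$. Take $\delta>0$ small enough, and then any fixed $p$ that is large enough. Let $I=[N(\epsilon-\delta),N(\epsilon+\delta)]$. With probability tending to one as $N\to\infty$, the following hold in every orthonormal eigenbasis of $H$.*

*(i) If $g>0$, at least $\frac12e^{Ns_C}$ eigenstates in $I$ are localized. Moreover, all but an exponentially small fraction of the configurations with $|U(\sigma)-N\epsilon|\le\delta N/2$ satisfy*
$$\sup_{t\in\mathbb R}\ \sum_{\tau:\,d_p(\tau,\sigma)>x_0N}|\langle\tau|e^{-iHt}|\sigma\rangle|^2=O(1/N). \tag{5}$$

*(ii) If $s_Q<\min(\epsilon^2,s_C)$, all but an exponentially small fraction of the eigenstates in $I$ are localized.*

*(iii) If $s_Q>s_C$, all but an exponentially small fraction of the eigenstates in $I$ are extended.*

The proof is in the Supplemental Info. Part (ii) includes every $\Gamma\le|\epsilon|$ and an interval of larger fields. For $\epsilon^2\ge\frac12\ln2$, parts (ii) and (iii) are complementary. The large-$p$ mobility edge for typical eigenstates is therefore
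$$\Gamma_c(\epsilon)=\frac{|\epsilon|}{1-2h^{-1}(\ln2-\epsilon^2)},\qquad \tfrac12\ln2\le\epsilon^2<\ln2, \tag{6}$$
with $h^{-1}$ taking values in $[0,\frac12]$. At $\epsilon^2=\frac12\ln2$ this gives $\Gamma_c\approx0.75$. The FSA condition of Ref. [1], $\ln(\Gamma/|\epsilon|)-1+|\epsilon|/\Gamma=\epsilon^2$, would give $1.55$ if continued to these fields.

Equation (6) can be compared with the thermodynamics by setting $\epsilon=-1/2T$. At large $p$, the classical paramagnet is stable when $\ln\cosh(\Gamma/T)<1/4T^2$ [8, 12]. Inside the band $s_Q\le\ln[2\cosh(\Gamma/T)]+\epsilon/T$, so stability implies $s_Q<s_C$. For $T\le1/\sqrt{2\ln2}$, the classical paramagnet thus has localized eigenstates all the way to its first-order boundary.

For $\epsilon^2>\frac12\ln2$, parts (i) and (iii) hold together when $s_C<s_Q<\frac12\ln2$. This range runs from $\Gamma_c$ to about $1.28|\epsilon|$. Almost all eigenstates there are extended, yet exponentially many localized ones remain at the same energy density. The localized minority governs the evolution of typical classical configurations.

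The localized states violate the eigenstate thermalization hypothesis (ETH). The observable $(N^{-1}\sum_i\tau_i\hat\sigma_i^z)^2$ is close to one in a state centered at $\tau$. Its microcanonical average is bounded away from one, since a small ball holds far fewer than $e^{Ns_C}$ states. For odd $p$, Eq. (4) also bounds the eigenstate Edwards–Anderson parameter of Ref. [1]: $q_{\rm ES}=N^{-1}\sum_i\langle\hat\sigma_i^z\rangle^2\ge1-4x_0$, up to exponentially small terms.

Equation (3) has a simple heuristic meaning. A cluster level couples to each band state with amplitude about $2^{-N/2}$, so its golden-rule width is $2^{-N}e^{Ns_Q}$. The condition $g>0$ says that this width is below the level spacing. Turning this into a proof is difficult because exponentially many levels depend on only $\binom Np$ couplings.

We first show that any bounded number of clusters can be shifted almost independently (Sec. A). This is a many-cluster version of the detuning used in Ref. [11]. We then bound tunneling to all orders in $\Gamma$ (Secs. B and C). Next we reveal the disorder on successively finer scales and eliminate non-resonant clusters (Secs. D and E). The elimination follows the multiscale and Schur-complement methods of Anderson localization [13, 14]. The averaging in Sec. D adapts an idea from Guth's proof of the multilinear Kakeya inequality [15]. Finally we restore the band and count states (Secs. F and G).

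Several questions remain. For $\epsilon^2<\frac12\ln2$, we only bracket the edge between $s_Q=\epsilon^2$ and $s_Q=s_C$. The golden rule suggests that the first curve is sharp. That would differ from the QREM prediction $s_Q=2\epsilon^2$ [3], but we have not proved it. We also do not prove that the extended states obey ETH, or that localized states are thermal within their cluster. Small $p$, and energy densities that vanish as $p$ grows, are outside our argument.

---

## Supplemental Info for "Non-ergodic eigenstates inside the paramagnetic band of quantum spin glasses"

### A. Conventions and the classical landscape.

Throughout, $\delta<|\epsilon|/5$. Constants $C,c>0$ may depend on any fixed parameter except $p$ and $N$. We write $o(1)$ for a term with a deterministic bound that vanishes when first $N\to\infty$ and then $p\to\infty$, and we put $o(N)=N\,o(1)$. The notation $Y\lesssim Y'$ means $Y\le e^{o(N)}Y'$. A factor $e^{-cN}$ therefore beats any $e^{o(N)}$ once $p$ is large and fixed. We use this only finitely many times.

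An event is *overwhelming* if it fails with probability $O(e^{-5N})$. The projection onto a set $\Omega$ of configurations is $P_\Omega$, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Define
$$\gamma=\min\Big\{1-\delta,\frac{|\epsilon|-5\delta}{\Gamma}\Big\},\qquad D=e^{Nh((1-\gamma)/2)},\qquad M=2^Ne^{-N(\epsilon+3\delta)^2},$$
$$\mathcal G=\{U\le-\delta N\}\ \supset\ \mathcal D=\{U\le N(\epsilon+3\delta)\}\ \supset\ \mathcal D'=\{U\le N(\epsilon+2\delta)\}.$$
Let $\Pi$ be the spectral projection of $X$ onto $[\gamma N,N]$. Then $\operatorname{Tr}\Pi\le D$ and $\mathbb E|\mathcal D|\le M$. The exponents of $D$ and $M$ tend to $s_Q$ and $s_C$ as $\delta\to0$.

The covariance of $U$ is $\frac N2\xi$, where $|\xi|\le1$ and $\xi(\sigma,\tau)=(1-2d(\sigma,\tau)/N)^p+O(p^2/N)$. Put $r=p^{-1/2}$ and $R=\lfloor rN\rfloor$. Call two configurations *separated* if $\bar d>R$. In that case $|\xi|\le2e^{-2\sqrt p}$ for large $N$. For a fixed number $m$ of mutually separated configurations, the Gaussian tail bound for the sum of their energies gives
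$$\Pr[\sigma_1,\dots,\sigma_m\in\mathcal D]\lesssim(M2^{-N})^m. \tag{S1}$$

Let $K=\lceil12/\delta^2\rceil$. With overwhelming probability, $|U|\le3N$ everywhere and
$$K^{-2}\sum_{i,j}\xi(\sigma_i,\sigma_j)\ge2/K \tag{S2}$$
for all $\sigma_1,\dots,\sigma_K\in\mathcal G$, not necessarily distinct, with $\bar d$-diameter at most $\sqrt rN$. Indeed, the hypercube has $\lesssim2^N$ tuples of this diameter. For a tuple violating (S2), the average energy has variance below $N/K$, so the tuple lies in $\mathcal G$ with probability at most $e^{-6N}$.

We work on this event. In particular, $\mathcal G$ contains no $K$ mutually separated points within diameter $\sqrt rN$.

*Sparsity.* The following estimate is in the spirit of Refs. [6, 8]. Let $\mathcal C$ be a maximal separated subset of $\mathcal G$, and let $\Delta(\sigma)=\bar d(\sigma,\mathcal C)$. Then $\Delta\le R$ on $\mathcal G$. Call a neighbor $\sigma'$ of $\sigma$ *inward* if $\Delta(\sigma')\le\Delta(\sigma)$.

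An inward flip moves $\sigma$ toward a point of $\pm\mathcal C$ within distance $\Delta(\sigma)+1$. If $\Delta(\sigma)\le2R+1$, there are fewer than $2K$ such points, hence at most $CrN$ inward neighbors. The Schur test on $\{\Delta\le2R+1\}$ with weight $r^{\Delta/2}$ gives
$$\|XP_{\{\Delta\le2R\}}\|\le C\sqrt rN=o(N). \tag{S3}$$

It follows that $\|P_{\mathcal G}\Pi\|\le\|P_{\mathcal G}X\|/\gamma N=o(1)$. Therefore $-\Gamma X+\Gamma N\Pi\ge-\gamma\Gamma N(1-P_{\mathcal G})-o(N)$. Adding the potential, and using $\gamma\Gamma+\delta\le|\epsilon|-4\delta$, we obtain
$$H+3NP_{\{U\le N\epsilon'\}}+\Gamma N\Pi\ge N\epsilon'-o(N),\qquad\epsilon'\in\{\epsilon+2\delta,\epsilon+3\delta\}. \tag{S4}$$

*Wells.* Join two points of $\mathcal D$ when $\bar d\le3R$, and call the connected components *cores*. A *well* $a$ is the $\bar d$-neighborhood of radius $R$ of a core. Choose a center $\tau_a$ in each core, and let $S$ be the union of the wells. Distinct wells are separated, and $S\subset\{\Delta\le2R\}$.

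Each core lies within $5KR$ of its center. Otherwise it would contain a point at distance in $(5jR,5jR+3R]$ for every $j=0,\dots,K-1$, and these $K$ points would be separated. Hence each well has $e^{o(N)}$ configurations.

Sampling $K$ points independently in (S2) shows that $\iint\xi\,d\nu\,d\nu\ge1/K$ for every probability measure $\nu$ on a core. Let $\nu_a$ minimize this quadratic form, and put $W_a(\sigma)=\int\xi(\sigma,\tau)\,d\nu_a(\tau)$. The first-order condition for the minimum gives
$$W_a\ge1/K\ \text{ on the core of }a,\qquad|W_a|\le2e^{-2\sqrt p}\ \text{ outside }a,\qquad|W_a|\le1. \tag{S5}$$
The function $W_a$ is a combination of $p$-spin monomials. Adding it to $U$ is a change of couplings that shifts one well.

### B. Tunneling amplitudes.

Let $x_t<\frac12$ solve $4x_t(1-x_t)=\gamma^2$, and put $n_t=\lfloor x_tN\rfloor$. For $0<x\le x_t$, let $z_-\le z_+$ be the roots of
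$$(1-x)z+x/z=\gamma.$$
They satisfy $x\le z_-\le z_+<1$ and $z_-z_+=x/(1-x)$. Define
$$f(n)=\prod_{j=0}^{n-1}z_-\big(\max(j/N,\sqrt r)\big)\quad(n\le n_t),\qquad f(n)=0\quad(n>n_t),$$
and let $f_\tau(\sigma)=f(\bar d(\sigma,\tau))$. Since $(1-x)z+x/z$ increases with $x$ when $z<1$, we have $Xf_\tau\le(\gamma+o(1))Nf_\tau$ wherever $\bar d(\cdot,\tau)<n_t$. Neighboring nonzero values of $f$ have ratio at most $r^{-1/2}$.

Uniformly in $x\le x_t$, we have $\ln f(xN)=N\phi(x)+o(N)$, where
$$\phi(x)=\int_0^x\ln z_-(x')\,dx'=x\ln z_--\tfrac12\ln(1-z_-^2)-\gamma\operatorname{artanh}z_- .$$
The second form holds because it is stationary in $z_-$. At $x_t$ we have $z_-^2=x_t/(1-x_t)$, which gives
$$h(x_t)+2\phi(x_t)=-\tfrac12\ln(1-\gamma^2)-\gamma\operatorname{artanh}\gamma=h\big(\tfrac{1-\gamma}2\big)-\ln2 .$$
This is the free tunneling exponent found in Ref. [3].

The function $h+\phi$ has derivative $-\ln z_+>0$. The function $h+2\phi$ vanishes at $0$ and is convex, because its derivative $\ln(z_-/z_+)$ is increasing. Consequently
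$$\sum_\sigma f_\tau(\sigma)\lesssim\sqrt D,\qquad\binom Nnf(n)^2\lesssim(D2^{-N})^{n/n_t}. \tag{S6}$$

We now include the random potential. Let $\mathcal H=H-E+V$, where $E\le N(\epsilon+2\delta)$ and $V$ is diagonal with $\|V\|\le1$. Let $\mathcal H_\Omega$ be its restriction to any set $\Omega\subset\{\bar d(\cdot,\tau)<n_t\}\setminus\mathcal D$. Put
$$\psi=f_\tau\,\beta^{\max(2R-\Delta,0)},\qquad\beta=1+4\Gamma/\delta,$$
so that $f_\tau\le\psi\lesssim f_\tau$.

Where $\Delta\le2R$, the inward neighbors contribute at most $CrN\beta r^{-1/2}\psi=o(N)\psi$ to $X\psi$. This leaves two cases on $\Omega$.

- Outside $\mathcal G$, we have $\Gamma X\psi\le(\gamma\Gamma+o(1))N\psi$, while $U-E\ge(\gamma\Gamma+2\delta)N$.
- On $\mathcal G\setminus\mathcal D$, every other neighbor carries an extra factor $1/\beta$. Thus $\Gamma X\psi\le(\delta/4+o(1))N\psi$, while $U-E\ge\delta N$.

In both cases $\mathcal H_\Omega\psi\ge\frac12\delta N\psi$. The off-diagonal entries of $\mathcal H_\Omega$ are non-positive, so the Perron–Frobenius theorem gives
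$$\mathcal H_\Omega\ge\tfrac12\delta N,\qquad\mathcal H_\Omega^{-1}\text{ has non-negative entries},\qquad\mathcal H_\Omega^{-1}f_\tau\lesssim f_\tau. \tag{S7}$$

We also need a bound on eigenvectors. Let $H\Phi=E\Phi$ with $\|\Phi\|=1$, take $V=0$, and take $\Omega$ maximal. Then $P_\Omega\Phi=\Gamma\mathcal H_\Omega^{-1}P_\Omega XP_{\Omega^c}\Phi$. Expand the inverse in powers of $1-\mathcal H_\Omega/CN$, which has norm at most $1-c$ and flips at most one spin. For $x<x_t$, this gives
$$\|P_{\{\bar d(\cdot,\tau)\le xN\}}\Phi\|\le C\|P_{\mathcal D}\Phi\|+Ce^{-c(x_t-x)N}. \tag{S8}$$

### C. Effective Hamiltonian of the wells.

In Secs. C–F we assume $g>0$, and we set
$$\lambda=2^{-N}D\max(M,D),\qquad\theta=\lambda^{1/10},\qquad\eta_k=N^{-p}\theta^k .$$
Take $\delta$ small enough that $\theta\le e^{-gN/15}$. Let $k_*$ be the least integer with $\max(M,D)\theta^{k_*}\le\theta^2$. It does not depend on $N$ or $p$.

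Call an eigenvalue *bad* if its eigenspace contains a unit vector violating Eq. (4). Our goal is the estimate
$$\mathbb E\sum_{n:\ E_n\in I\text{ bad}}\|P_{\mathcal D'}\Phi_n\|^2\lesssim\theta M. \tag{S9}$$

*Splitting the disorder.* Let $\mathcal V$ be the real span of the constant function and the $p$-spin monomials, with the supremum norm. Choose the following independently:

- a sample $U_0$ of the classical Hamiltonian;
- an energy $E_0$, uniform in $[N(\epsilon-2\delta),N(\epsilon+2\delta)]$;
- for each $0\le k<k_*$, a potential $Y_{k+1}$, uniform in the ball of radius $\eta_k/20$ in $\mathcal V$.

Put $V_k=Y_1+\dots+Y_k$ and $\mathcal H(V)=U_0-\Gamma X-E_0+V$. The balls $\mathcal B_k=\{V:\|V-V_k\|\le\eta_k/10\}$ are nested.

The operator $\mathcal H(V_{k_*})$ equals $H-E$ for some couplings $J$ and energy $E$. Let $\varrho$ be the original Gaussian density of the couplings. For $E$ within distance $1$ of $I$,
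$$\text{the joint density of }(J,E)\text{ is at least }\ \varrho(J)/(8\delta N). \tag{S10}$$
Indeed, the change $J'$ in the couplings is symmetrically distributed, and its Euclidean norm is at most $N^{-p}$ by Parseval's identity. Jensen's inequality then gives $\mathbb E\varrho(J-J')\ge\varrho(J)/2$.

From now until the end of Sec. F, the set $\mathcal D$ and the wells are those of $U_0$. The set $\mathcal D'$ of the final couplings is contained in $S$. If one of our finitely many overwhelming events fails, we stop the construction and set all later quantities to zero. We account for these failures at the end of Sec. F.

*Dressing the wells.* Relative to $S$ and its complement, write
$$\mathcal H(V)=\begin{pmatrix}\mathcal H_S&b^*\\ b&L\end{pmatrix}.$$
By (S3), $\|b\|=o(N)$. The block $L$ contains the paramagnetic band, so we invert it only near each well. Let $\Omega_a=\{\bar d(\cdot,\tau_a)<n_t\}\setminus S$, and define maps from $S$ to $S^c$ by
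$$uP_a=\mathcal H_{\Omega_a}^{-1}bP_a,\qquad v=b-Lu .$$
Then we have the exact identity
$$\mathcal R_0^*\mathcal H\mathcal R_0=\begin{pmatrix}F&v^*\\ v&L\end{pmatrix},\qquad\mathcal R_0=\begin{pmatrix}1&0\\-u&1\end{pmatrix},\qquad F=\mathcal H_S-b^*u-u^*v. \tag{S11}$$

A dot denotes the derivative in a direction $\dot V$ with $\|\dot V\|\le1$. Differentiating gives
$$\dot uP_a=-\mathcal H_{\Omega_a}^{-1}\dot VuP_a,\qquad\dot F=\dot V|_S+u^*\dot Vu-\dot u^*v-v^*\dot u .$$

By (S7), the columns of $b,u,v,\dot u,\dot v$ indexed by $a$ are pointwise $\lesssim f_{\tau_a}$ in absolute value, uniformly on $\mathcal B_0$. The columns of $v$ and $\dot v$ are supported on the sphere $\bar d(\cdot,\tau_a)=n_t$. Hence
$$\|uP_a\|=o(1),\qquad\|\dot uP_a\|=o(1)/N,\qquad\|vP_a\|_2^2+\|\dot vP_a\|_2^2\lesssim D2^{-N}. \tag{S12}$$

There is also an operator $Q_a\ge0$, independent of $V\in\mathcal B_0$, such that
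$$vP_av^*\le Q_a,\qquad\operatorname{Tr}Q_a\lesssim D2^{-N}. \tag{S13}$$
To construct it, expand $\mathcal H_{\Omega_a}^{-1}$ in the coefficients of $V$. There are at most $N^p$ coefficients, each at most $N^{-p}$ in size. Each order gains a factor $2/\delta N$, because $\mathcal H_{\Omega_a}^{-1}\psi\le2\psi/\delta N$. A column of $v$ therefore has the form $\sum_j\alpha_j(V)v_j$, with $|\alpha_j|\le1$ and $\sum_j\|v_j\|\lesssim\sqrt{D2^{-N}}$. By Cauchy–Schwarz, its outer product with itself is at most $(\sum_j\|v_j\|)\sum_jv_jv_j^*/\|v_j\|$. Summing over the columns gives $Q_a$.

For distinct wells, define
$$w(a,a')=\eta_0^{-1}e^{o(N)}\sum_\sigma f_{\tau_a}(\sigma)f_{\tau_{a'}}(\sigma).$$
We choose the prefactor so that $\eta_0w$ bounds the off-diagonal blocks of $F$, $u^*u$, $v^*v$ and $\dot u^*\dot u$.

For any weighted family, let $Z_m(w)$ be the sum, over trees on $m+1$ distinct members, of the product of the edge weights. Thus $Z_0$ counts the members. Summing over the possible centers and using (S1) and (S6) gives
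$$\mathbb EZ_m(w)\lesssim2^ND^m(M2^{-N})^{m+1}\le M\lambda^m .$$

*Merging.* We use the following operation repeatedly. Suppose a random weighted family satisfies $\mathbb EZ_m(w)\lesssim M'\lambda^m$ for every fixed $m$, with $M'\le2^N$. Merge members joined by edges of weight above $\theta^3$. Define the weight $w'$ between two components by summing the old weights. Then:

1. The expected number of components with more than $j$ members is at most $\theta^{-3j}\mathbb EZ_j\lesssim M'\theta^{7j}$. Taking $j$ large, all components have at most $C$ members with overwhelming probability.
2. On that event, a tree on components can be completed by strong edges inside them. This gives $Z_m(w')\le C\sum_{j\le C}\theta^{-3j}Z_{m+j}(w)$, so $\mathbb EZ_m(w')\lesssim M'\lambda^m$.
3. Since $w'\le C\theta^3$, we have $\sum_A\big(\sum_Bw'(A,B)\big)^m\le C\sum_{j=1}^m\theta^{3(m-j)}Z_j(w')$. Its mean is $\lesssim2^N\theta^{3m}$. By Markov's inequality with $m$ large, all row sums of $w'$ are at most $\theta^2$ with overwhelming probability.

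Applying this to the wells gives a family $\mathcal A_0$ of *groups*, with weights $w_0$. For $O=u,v,\dot u$, the Schur test gives $\|O\|^2\le\max_A\|OP_A\|^2+\eta_0\theta^2$. With (S12),
$$\|u\|+\|v\|+N\|\dot u\|=o(1). \tag{S14}$$

### D. Averaging over one energy scale.

For each $k\le k_*$, we construct a family $\mathcal A_k$ of groups and weights $w_k$. They are determined by $U_0,E_0,Y_1,\dots,Y_k$, and each group consists of at most $C$ wells. Let $F_k(V)$ be the Schur complement of $F(V)$ onto the union of these groups. For $V\in\mathcal B_k$, we require
$$F_k=U_0-E_0+o(N),\qquad\dot F_k=\dot V+o(1), \tag{S15}$$
$$\|(F_k)_{AB}\|\le\eta_kw_k(A,B)\quad(A\ne B),\qquad\sum_Bw_k(A,B)\le\theta^2, \tag{S16}$$
$$\mathbb EZ_m(w_k)\lesssim M\theta^k\lambda^m\quad\text{for every fixed }m. \tag{S17}$$
Section C establishes these for $k=0$.

A group $A\in\mathcal A_k$ *survives* if $F_k(V_{k+1})_{AA}$ has an eigenvalue in $[-\eta_{k+1},\eta_{k+1}]$. To follow the band as well, define
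$$G_\ell(x)=\int_\ell^\infty\frac{d\ell'}{x^2+\ell'^2},\qquad\rho_k(Q)=\operatorname{Tr}\big[Q\,G_{\eta_k}(L(V_k))\big].$$
Note that $1\le(|x|+\ell)G_\ell(x)\le2$.

Fix $m\ge0$ distinct groups $A_1,\dots,A_m$, and let $\chi$ indicate that they all survive. Let $Q\ge0$ be known at stage $k$, and let $\mathbb E_k$ average over $Y_{k+1}$. We claim that
$$\mathbb E_k\chi\lesssim\theta^m,\qquad\mathbb E_k[\chi\,\rho_{k+1}(Q)]\lesssim\theta^m\rho_k(Q). \tag{S18}$$

*Reduction to $m+1$ parameters.* Let $W_i=\sum_{a\subset A_i}W_a$ and $n=\dim\mathcal V\le N^p$. Enlarging the ball of $Y_{k+1}$ by a factor $1+1/n$ multiplies its volume by less than $3$. The law of $Y_{k+1}$ is thus at most $3$ times the law of
$$Y'+t_0+\sum_{i=1}^mt_iW_i .$$
Here $Y'$ is uniform in the enlarged ball, and the $t_i$ are independent and uniform in $[-\eta_k/Cn,\eta_k/Cn]$.

We may therefore fix $Y'$ and integrate over $t$ with density $\lesssim\eta_k^{-m-1}$. We keep only the convex set of $t$ for which the sum lies in the original ball. We may also fix which ordered eigenvalue $\mu_i$ of each block is small, since there are $e^{o(N)}$ choices. Let $\Sigma$ be the set of such $t$ with $|\mu_i|\le\eta_{k+1}$ for all $i$.

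*The wells.* Take $t,t'\in\Sigma$, and let $i\ge1$ maximize $|t_i-t_i'|$. Along the segment between them, $|\mu_i|\le1$. Since $U_0-E_0\ge\delta N$ outside $\mathcal D$, Eq. (S15) shows that the corresponding eigenvectors have weight $1-o(1)$ on the cores.

Integrate the Hellmann–Feynman formula along the segment, using (S5) and (S15). This gives $|t_i-t_i'|/2K\le2|t_0-t_0'|+2\eta_{k+1}$. Hence
$$\max_{i\ge1}|t_i-t_i'|\le C(|t_0-t_0'|+\eta_{k+1}). \tag{S19}$$
Each slice of $\Sigma$ at fixed $t_0$ has volume at most $(C\eta_{k+1})^m$. This proves the first claim in (S18).

*The band.* Choose a maximal set of points of $\Sigma$ whose $t_0$ coordinates are $\eta_{k+1}$ apart. Interpolate linearly between them, and extend by constants at the ends. By (S19), $\Sigma$ lies within $C\eta_{k+1}$ of the resulting $C$-Lipschitz graph over $s=t_0\in[-\eta_k,\eta_k]$.

Let $L_s$ be the value of $L$ along this graph. By (S5), the map $s\mapsto L_s-s$ is Lipschitz with constant $Ce^{-2\sqrt p}\le1/p$.

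For Hermitian $L$ and $L'$, the resolvent identity at $i\ell'$ gives
$$\|L-L'\|\le C\ell\quad\Longrightarrow\quad G_\ell(L)\le(1+C)^2G_\ell(L'). \tag{S20}$$
Let $\mathcal I$ be an interval of length $\ell$, and let $s_0\in\mathcal I$. Then
$$\int_{\mathcal I}G_{\ell/p}(L_s)\,ds\le4\int_{\mathcal I}G_{\ell/p}(L_{s_0}+s-s_0)\,ds\le C\ell\,(\ln p)\,G_\ell(L_{s_0}).$$
The last step is a scalar inequality for each eigenvalue of $L_{s_0}$. Average over $s_0$, and sum over a partition of $[-\eta_k,\eta_k]$. We obtain
$$\int G_{\ell/p}(L_s)\,ds\le C\ln p\int G_\ell(L_s)\,ds .$$

Passing from $\ell=\eta_k$ to $\ell\le\eta_{k+1}$ takes $O(N/\ln p)$ steps. The total factor is $(C\ln p)^{O(N/\ln p)}=e^{o(N)}$. Since $\|L_s-L(V_k)\|\le C\eta_k$, Eq. (S20) now yields
$$\int G_{\eta_{k+1}}(L_s)\,ds\lesssim\eta_kG_{\eta_k}(L(V_k)).$$
By (S20), moving from the graph to $\Sigma$ costs only a constant. Multiplying by the slice volume and taking the trace against $Q$ proves the second claim.

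### E. Elimination of non-resonant wells.

Assume (S15)–(S17) at stage $k$, and let $V\in\mathcal B_{k+1}$. Let $F_k^{\rm el}$ be the restriction of $F_k$ to the groups that do not survive. By (S15), its diagonal blocks have no eigenvalue within $\frac45\eta_{k+1}$ of zero. By (S16), its off-diagonal part has norm at most $\theta\eta_{k+1}$. Thus
$$|F_k^{\rm el}|\ge\eta_{k+1}/2. \tag{S21}$$

Let $\mathcal E_k$ extend a vector $\varphi$ on the survivors by $-(F_k^{\rm el})^{-1}(F_k)_{\rm el,sur}\,\varphi$ on the other groups. Then
$$F_{k+1}=\mathcal E_k^*F_k\mathcal E_k,\qquad\dot F_{k+1}=\mathcal E_k^*\dot F_k\mathcal E_k .$$
Define the matrix
$$y=\sum_{j\ge1}(2w_k/\theta)^j$$
on all of $\mathcal A_k$. It is known at stage $k$, and its row sums are at most $4\theta$. Expanding $(F_k^{\rm el})^{-1}$ about its diagonal blocks gives
$$\|P_A\mathcal E_kP_B\|\le(1+y)_{AB},\qquad\|(F_{k+1})_{AB}\|\le\eta_{k+1}y_{AB}\quad(A\ne B). \tag{S22}$$
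The map $\mathcal E_k$ differs from the inclusion by $O(\theta)$, so (S15) persists.

To bound $Z_m(y)$, replace each edge of a tree by a walk. Walks longer than $j_0$ contribute at most $C2^{N(m+1)}(2\theta)^{j_0}$ in total. This is below $M\theta^k\lambda^m$ for a large constant $j_0$.

In every other term, the walks form a connected graph with $m'+1$ vertices, where $m\le m'\le mj_0$. Keep a spanning tree of this graph and bound the other factors by one. Each spanning tree arises at most $C$ times, so
$$\mathbb EZ_m(y)\lesssim\sum_{m'=m}^{mj_0}M\theta^k(\lambda/\theta)^{m'}\lesssim M\theta^k(\lambda/\theta)^m .$$

By (S18), all $m+1$ vertices of a tree survive with conditional probability $\lesssim\theta^{m+1}$. The tree sums restricted to survivors therefore have mean $\lesssim M\theta^{k+1}\lambda^m$. We apply the merging operation to the survivors, with weights $y$. This defines $\mathcal A_{k+1}$ and $w_{k+1}$ and completes the induction.

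Call a group *composite* if it contains more than one well. For odd $p$, also call it composite if one of its cores has points near both $\tau_a$ and $-\tau_a$. Two such points have $\xi\le o(1)$, so the expected number of these cores is $\lesssim M^22^{-N}\le M\lambda$.

At each step, existing composite groups survive with probability $\lesssim\theta$. Merging creates $\lesssim M\theta^{k+1}\theta^7$ new ones on average.

Write $M_*=M\theta^{k_*}$ and $n_*=|\mathcal A_{k_*}|$, and let $n_{\rm comp}$ count the final composite groups. Using also (S1) and (S18) with $m=2$, we have
$$\mathbb En_{\rm comp}\lesssim\theta^7M_*,\qquad\mathbb E\,n_*(n_*-1)\lesssim M_*^2\le\theta^2M_*. \tag{S23}$$

### F. Coupling to the paramagnetic band.

Now fix $V=V_{k_*}$, and put $\eta_*=\eta_{k_*}$ and $\eta=\theta\eta_*$. The choice of $k_*$ gives
$$\max(M,D)\,\eta_*\le\theta^2,\qquad MD2^{-N}\le\theta^7M_*. \tag{S24}$$

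Each elimination is a congruence by a triangular matrix. Their product $\mathcal T=1+O(\theta)$ satisfies
$$\mathcal T^*F\mathcal T=F_0^{\rm el}\oplus\dots\oplus F_{k_*-1}^{\rm el}\oplus F_{k_*}.$$
On the summand with index $k$, it acts as $\mathcal E_0\cdots\mathcal E_{k-1}$. With $\mathcal R=\mathcal R_0(\mathcal T\oplus1)=1+o(1)$, Eq. (S11) becomes
$$\mathcal R^*\mathcal H\mathcal R=\mathcal M_0+\mathcal M_1,\qquad\mathcal M_0=\mathcal T^*F\mathcal T\oplus L,$$
where $\mathcal M_1$ has off-diagonal blocks $v\mathcal T$ and $(v\mathcal T)^*$. Define
$$\Lambda=(|\mathcal M_0|+\eta)^{1/2},\qquad\mathcal K=\Lambda^{-1}\mathcal M_1\Lambda^{-1}.$$

Let $n_L$ count the eigenvalues of $L$ in $[-\eta_*,\eta_*]$. Let $\mathcal N$ count those of $\mathcal H$ in $[-\eta,\eta]$. From here on, dots refer to $\dot V=1$. We collect all the obstacles to localization in
$$\Xi=4\|\mathcal K\|_2^2+n_*n_L+n_*(n_*-1)+n_{\rm comp}+\|\dot v\|_2^2+\eta^2\mathcal N .$$

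*The mean of $\Xi$.* We show that
$$\mathbb E\,\Xi\lesssim\theta^2M_*. \tag{S25}$$

For the first term, set $q_0(a,A)=1$ if $a\subset A$, and $0$ otherwise. For $B'\in\mathcal A_{k+1}$, set
$$q_{k+1}(a,B')=\sum_{A\in\mathcal A_k}\ \sum_{B\subset B'}q_k(a,A)(1+y)_{AB}.$$
By (S22), $q_k(a,A)$ bounds $\|P_a\mathcal E_0\cdots\mathcal E_{k-1}P_A\|$. Also $\sum_aq_k(a,A)\le C$. We use Cauchy–Schwarz, (S13), (S21) and $(|L|+\eta)^{-1}\le\theta^{-1}G_{\eta_*}(L)$ to obtain
$$\|\mathcal K\|_2^2\le\frac C\theta\sum_{k\le k_*}\frac1{\eta_{k+1}}\sum_a\rho_{k_*}(Q_a)\sum_{A\in\mathcal A_k}q_k(a,A).$$
Apply (S18) with $m=0$ to the steps after stage $k$, and with $m=1$ to the first $k$ steps. Each of the first $k$ steps gives a factor $\theta$. Since $\rho_0(Q_a)\lesssim D2^{-N}$, we conclude that
$$\mathbb E\|\mathcal K\|_2^2\lesssim\theta^{-2}MD2^{-N}\le\theta^5M_* .$$

For the second term, use (S4) with $\epsilon'=\epsilon+3\delta$. It shows that every eigenvector counted by $n_L$ has weight at least $c$ in the range of $\Pi$. Hence $n_L\le C\eta_*\rho_{k_*}(P_{S^c}\Pi P_{S^c})$. Iterating (S18) with $m=1$ gives $\mathbb E\,n_*n_L\lesssim\eta_*DM_*\le\theta^2M_*$.

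The next three terms are bounded by (S23), (S12) and (S24).

For the last term, (S4) shows that at most $|\mathcal D|+D$ eigenvalues can enter the window as $E_0$ varies. Averaging over $E_0$ gives $\mathbb E\mathcal N\lesssim\eta(M+D)\le1$. Since $\eta^2\le\theta^2M_*$, this proves (S25).

*Weight on the wells.* Let $\mathfrak h$ be the spectral subspace of $\mathcal H$ for $[-\eta,\eta]$. Let $\mathcal W=\sum_n\|P_S\Phi_n\|^2$, summed over an orthonormal eigenbasis of $\mathfrak h$. We show that
$$\mathcal W\lesssim n_*+\Xi. \tag{S26}$$

For $\Phi\in\mathfrak h$, put $\varphi=\mathcal R^{-1}\Phi$. Then $\mathcal M_0\varphi=-\mathcal M_1\varphi+\mathcal R^*\mathcal H\Phi$. Since $P_S$ commutes with $\mathcal M_0$, for both $P=1$ and $P=P_S$ we have
$$\|P\Lambda\varphi\|\le\|\mathcal K\Lambda\varphi\|+\eta^{-1/2}\|P\mathcal R^*\mathcal H\Phi\|+\eta^{1/2}\|P\varphi\|. \tag{S27}$$

Let $\mathfrak h'\subset\mathfrak h$ consist of those $\Phi$ for which $\Lambda\varphi$ is orthogonal to the spectral subspace $\{|\mathcal K|>\frac12\}$. Its codimension is at most $4\|\mathcal K\|_2^2$. On $\mathfrak h'$, the case $P=1$ gives
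$$\|\Lambda\varphi\|^2\le C\eta\|\Phi\|^2. \tag{S28}$$

For the case $P=P_S$, note that $P_S\mathcal R^*=\mathcal T^*(P_S-u^*)$. Differentiating $v=b-Lu$ gives $u=-L\dot u-\dot v$. Also $LP_{S^c}\Phi_n=P_{S^c}\mathcal H\Phi_n-bP_S\Phi_n$. With (S14), these imply
$$\|u^*\Phi_n\|\le\|P_S\Phi_n\|+\eta+\|\dot v^*\Phi_n\| .$$
Therefore $\sum_n\|P_S\mathcal R^*\mathcal H\Phi_n\|^2\le C\eta^2(\mathcal W+\Xi)$.

Square (S27) and sum over an orthonormal basis of $\mathfrak h'$. Using (S28) and $P_S\varphi=\mathcal T^{-1}P_S\Phi$, we get
$$\sum\|P_S\Lambda\varphi\|^2\le C\eta(\mathcal W+\Xi).$$
On the eliminated groups $\Lambda^2\ge\eta_*/2$, so they contribute at most $C\theta(\mathcal W+\Xi)$ to $\mathcal W$. The final groups contribute at most $C$ times their dimension, which is $\lesssim n_*$. The complement of $\mathfrak h'$ contributes at most $\Xi$. This proves (S26).

*Localization.* Suppose that $\Xi<1$ and $n_*\ge1$. Then $n_*=1$ and $n_L=0$. The final group is a single non-composite well $a$, and $\mathfrak h'=\mathfrak h$. Outside $a$ we have $\Lambda^2\ge\eta_*/2$. By (S28), every unit vector in $\mathfrak h$ therefore satisfies
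$$\Phi=(1-u)P_a\Phi+O(\sqrt\theta). \tag{S29}$$

Since $\lambda<1$, we have $D\le2^{N/2}$, and (S6) gives $\binom Nnf(n)^2\lesssim2^{-n}$. For $x\ge x_0$, the weight of $\Phi$ on $\{\bar d(\cdot,\tau_a)>xN\}$ is thus $\lesssim2^{-xN}+\theta$. This is Eq. (4) for even $p$.

For odd $p$, split $a$ into its parts $a^\pm$ near $\pm\tau_a$. The block $F_{aa}$ does not couple them, because the two balls containing $\Omega_a$ are not adjacent. The part $a^-$ is disjoint from $\mathcal D$, so $F_{aa}\ge\delta N/2$ there. Equations (S11) and (S29) give $F_{aa}P_a\Phi=O(N\sqrt\theta)$. Hence $P_{a^-}\Phi=O(\sqrt\theta)$, and Eq. (4) holds with the ordinary Hamming distance.

Bad eigenvalues can thus occur in the window only if $n_*=0$ or $\Xi\ge1$. In either case $n_*\le2\Xi$. By (S26), their total weight on $S$ is always $\lesssim\Xi$.

We now integrate over $E$ using (S10). Each eigenvalue in $I$ lies in the window for an interval of $E$ of length $2\eta$. Failures of the construction contribute at most $2^N$ times their probability. The left side of (S9) is therefore
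$$\lesssim\eta^{-1}\big(\theta^2M_*+2^Ne^{-5N}\big)\lesssim\theta M .$$
This proves (S9).

### G. Eigenstate phases and dynamics.

All statements in this section hold with probability tending to one. We have $M\le e^{N(s_C+5\delta)}$. Markov's inequality therefore gives
$$|\mathcal D|\le e^{N(s_C+6\delta)},\qquad\sum_{E_n\in I\text{ bad}}\|P_{\mathcal D'}\Phi_n\|^2\le e^{N(s_C+6\delta-g/15)}, \tag{S30}$$
where the second bound assumes $g>0$.

*The classical shell.* Let $\mathcal S=\{|U-N\epsilon|\le\delta N/2\}$. We first show that $|\mathcal S|\ge e^{Ns_C}$.

Let $Y$ count the configurations with $U\le N(\epsilon+\delta/4)$. Bound separated pairs as in (S1). Each configuration has only $e^{o(N)}$ non-separated partners, so $\mathbb EY^2\lesssim(\mathbb EY)^2$.

Let $U_*$ be the $\lceil2e^{Ns_C}\rceil$-th smallest value of $U$. The Paley–Zygmund inequality gives $\Pr[U_*\le N(\epsilon+\delta/4)]\ge e^{-o(N)}$. Gaussian concentration gives $\Pr[|U_*-\mathbb EU_*|>tN]\le2e^{-Nt^2}$. Together these imply $U_*\le N(\epsilon+\delta/2)$. By Markov's inequality, fewer than $e^{Ns_C}$ configurations lie below $N(\epsilon-\delta/2)$, and the claim follows.

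*Part (i).* The state $|\sigma\rangle$ has mean energy $U(\sigma)$ and energy variance $\Gamma^2N$. For $\sigma\in\mathcal S$, its spectral weight outside $I$ is therefore $O(1/N)$. By (S30), its weight on bad eigenvalues in $I$, averaged over $\mathcal S$, is exponentially small. Summing over $\sigma$ shows that at least $\frac12|\mathcal S|$ eigenstates in $I$ are localized.

For the dynamics, choose $x_1<x_t/2$ with $h(2x_1)<g(x_0-x_1)/20$. Since $x_t$ stays positive as $\delta\to0$, we may fix $x_1$ first and then require $6\delta<gx_1/20$. Apply (S9) with $x_1$ in place of $x_0$, and assign a center to each localized eigenstate.

By (S8), each such state has weight at least $c$ on $\mathcal D$. There are thus at most $C|\mathcal D|$ of them. Their total weight farther than $x_1N$ from their own centers is at most $C|\mathcal D|e^{-gx_1N/20}$. This is exponentially smaller than $|\mathcal S|$.

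Let $\mathfrak h_\sigma$ be the span of the localized eigenstates in $I$ centered within $x_1N$ of $\sigma$. We have shown that all but an exponentially small fraction of $\sigma\in\mathcal S$ have weight $1-O(1/N)$ in $\mathfrak h_\sigma$.

Each eigenstate spanning $\mathfrak h_\sigma$ has at least half its weight within $2x_1N$ of $\sigma$. Hence $\dim\mathfrak h_\sigma\le4e^{Nh(2x_1)}$. By Cauchy–Schwarz, any unit vector in $\mathfrak h_\sigma$ has weight at most
$$4e^{Nh(2x_1)}e^{-g(x_0-x_1)N/20}$$
beyond distance $x_0N$ from $\sigma$. This is exponentially small. The subspace $\mathfrak h_\sigma$ is invariant under $e^{-iHt}$, which proves Eq. (5).

*Part (ii).* The hypothesis is equivalent to $g>0$ together with $s_Q<s_C$. By (S4) with $\epsilon'=\epsilon+2\delta$, every eigenstate in $I$ satisfies $\|P_{\mathcal D'}\Phi\|^2+\|\Pi\Phi\|^2\ge c$. The number of non-localized eigenstates in $I$ is therefore at most
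$$C\big(e^{N(s_C+6\delta-g/15)}+D\big).$$
For small $\delta$, this is exponentially smaller than the number of localized eigenstates found in part (i).

*Part (iii).* Let $\Pi_0$ project onto the eigenspace of $X$ with eigenvalue closest to $N|\epsilon|/\Gamma$. Its rank is $\gtrsim e^{Ns_Q}$, and its diagonal entries are all equal. Since $2^{-N}\sum_\sigma U(\sigma)^2=\sum J^2\le N$, we have
$$\operatorname{Tr}\big[\Pi_0(H-N\epsilon)^2\big]\le CN\operatorname{Tr}\Pi_0 .$$
By Chebyshev's inequality, $I$ contains at least $\frac12\operatorname{Tr}\Pi_0$ eigenvalues.

The total weight of all eigenstates on $\mathcal D$ is $|\mathcal D|$. Take $6\delta<s_Q-s_C$. By (S30), all but an exponentially small fraction of the eigenstates in $I$ then have exponentially small weight on $\mathcal D$. By (S8), these states have exponentially small weight on every ball of radius $xN$, for any fixed $x<x_t$. Since $x_t\to x_Q$ as $\delta\to0$, they are extended. This completes the proof of the theorem.
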